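\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Sph}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\tW}{\widetilde W}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
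\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\title[Center of DAHA of type $(C_n^\vee,C_n)$ at roots of unity]
{Center of the double affine Hecke algebra\\ of type $(C_n^\vee,C_n)$ at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a root of unity, Huang described the centers of the universal Askey--Wilson algebra and of the double affine Hecke algebra of type $(C_1^\vee,C_1)$ by a cubic relation. We extend both descriptions to every rank $n$. For any root of unity in any field, the center of the universal double affine Hecke algebra of type $(C_n^\vee,C_n)$, and of its spherical algebra, is shown to be the ring of invariants of an explicit system of matrix equations. The center commutes with every specialization of the five remaining parameters. At $q=1$ this removes the genericity hypothesis from a theorem of Chalykh and Ryan.
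\end{abstract}

\maketitle

{\footnotesize {\bf 2020 MSC Primary:} 20C08; {\bf Secondary:} 16G20, 33D52, 33D80.}

\section{Introduction}

Every algebra below is associative and has an identity, and $Z(\cdot)$ stands for the center. Fix a field $\F$ and a root of unity $q\in\F$. Let $\ell$ be the order of $q^2$, so that $q^\ell=\pm1$.

Terwilliger \cite{T} combined the Askey--Wilson algebras of Zhedanov \cite{Zh} into the universal Askey--Wilson algebra $\triangle$. It has generators $A,B,C$, central generators $\alpha,\beta,\gamma$, and a Casimir element $\Omega$. Define the Chebyshev polynomial $\Ch_\ell$ by $\Ch_\ell(z+z^{-1})=z^\ell+z^{-\ell}$. Huang \cite[\S4.3]{H} proved that $Z(\triangle)$ is generated by $\alpha,\beta,\gamma,\Omega$ and
\[
y_0=\Ch_\ell(A),\qquad y_1=\Ch_\ell(B),\qquad y_2=\Ch_\ell(C),
\]
with the single relation
\begin{equation}\label{e:cubic}
q^\ell y_0y_1y_2+y_0^2+y_1^2+y_2^2-q^\ell(\Phi_0y_0+\Phi_1y_1+\Phi_2y_2)+\Psi-2=0.
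\end{equation}
Here $\Phi_0,\Phi_1,\Phi_2,\Psi$ are certain polynomials in $\alpha,\beta,\gamma,\Omega$. He deduced that a cubic of the same form presents the center of the double affine Hecke algebra (DAHA) of type $(C_1^\vee,C_1)$ \cite[\S5.3]{H}. The case $q=1$ of the latter result is due to Oblomkov \cite{O1}.

After an extension of scalars, $\triangle$ becomes the skein algebra of the four-punctured sphere, and the subject has since developed in that direction. Building on \cite{BW}, Frohman, Kania-Bartoszynska and L\^e \cite{FKL} found the center of the skein algebra of any surface of finite type. Yu \cite{Yu} determined the Azumaya locus for the four-punctured sphere. These results do not cover the passage from Askey--Wilson polynomials to Koornwinder polynomials in $n$ variables. There the relevant algebra is Sahi's DAHA $\HH$ of type $(C_n^\vee,C_n)$ \cite{S}, which depends on $q$ and five parameters $t,k_1,k_2,k_3,k_4$. The role of $\triangle$ is taken by its spherical algebra $\Sph$.

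For $n\geq2$ the closest results known to us are the following. Chalykh and Ryan \cite{CR}, proving a conjecture from \cite{EGO}, identified the spherical algebra at $q=1$ with the coordinate ring of a $\GL_{2n}$-character variety. They work over $\C$ and assume that the five parameters satisfy no multiplicative relation. For elliptic DAHAs with torsion $q$, Rains \cite[\S6]{R} identified the center with a commutative spherical algebra on an isogenous abelian variety; he lists the description of that commutative algebra among the open problems of \cite[\S1]{R}. Varagnolo and Vasserot \cite{VV} studied type $\GL_n$ at roots of unity of large order. Quantized multiplicative quiver varieties at roots of unity are treated in \cite{GJS}.

In this paper $Z(\HH)$ and $Z(\Sph)$ are determined for all $n$, all roots of unity, all fields and all parameters. Let the ring of scalars $R$ be either $\F$ or
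\[
\Lambda=\F[t^{\pm1},k_1^{\pm1},k_2^{\pm1},k_3^{\pm1},k_4^{\pm1}].
\]
The second choice is the universal one, in which the parameters are indeterminates. Take matrices $a_i$ of size $2n\times n$ and $b_i$ of size $n\times 2n$ for $1\le i\le4$, a column $a_5$ of length $n$ and a row $b_5$ of length $n$. Let $\cA$ be the commutative $R$-algebra generated by their entries subject to
\begin{equation}\label{e:rel}
\begin{gathered}
(1+a_1b_1)(1+a_2b_2)(1+a_3b_3)(1+a_4b_4)=(qk_1k_2k_3k_4)^\ell,\\
1+b_ia_i=k_i^{2\ell}\quad(i=1,2,3),\qquad\quad
1+b_4a_4=(k_4/t)^{2\ell}(1+a_5b_5).
\end{gathered}
\end{equation}
The group scheme $G=\GL_{2n}\times\GL_n^4$ acts by change of bases: $(g_0,\dots,g_4)$ sends $(a_i,b_i)$ to $(g_0a_ig_i^{-1},g_ib_ig_0^{-1})$ for $i\le4$, and $(a_5,b_5)$ to $(g_4a_5,b_5g_4^{-1})$. Our main result, Theorem~\ref{thm:main}, states that
\[
Z(\HH)=Z(\Sph)\cong\cA^G
\]
for $R=\Lambda$ in any characteristic, and for $R=\F$ of characteristic zero with arbitrary nonzero parameters. In any characteristic, the center over $\F$ is obtained from the center over $\Lambda$ by specializing the parameters. Thus in positive characteristic we take invariants first and specialize afterwards; we do not claim that these two steps commute.

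The proof has two parts. In \S\ref{s:central} we show that raising all variables and parameters to the power $\ell$ gives an isomorphism from the center at $q^\ell=\pm1$ onto the center at $q$. This is the multiplicative counterpart of Rains's theorem. Our proof rests on an identity for three families of central elements, which generalize $y_0,y_1,y_2$. In \S\ref{s:center} we give a basis of the center and identify the center with $\cA^G$. The matrices that solve \eqref{e:rel} come from \cite{EGO,CR}. The step that reaches all parameters is a flatness theorem for $\cA$ (Proposition~\ref{prop:flat}).

In \S\ref{s:app} we recover both of Huang's presentations as the case $n=1$. We also show that over each smooth point of the center there is exactly one irreducible $\HH$-module, of dimension $(2\ell)^nn!$.

\section{Preliminaries}

\subsection{The DAHA of type $(C_n^\vee,C_n)$}

In this subsection $R$ is any commutative domain with units $q,t,k_1,\dots,k_4$. The $R$-algebra $\HH=\HH_R(q,t;k_1,k_2,k_3,k_4)$ has invertible generators $T_0,\dots,T_n$ and $X_1,\dots,X_n$. The $X_i$ commute, the $T_j$ satisfy the braid relations of affine type $C_n$ (none if $n=1$), and
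\[
(T_j-t)(T_j+t^{-1})=0,\quad T_jX_jT_j=X_{j+1}\quad(0<j<n),\qquad T_jX_i=X_iT_j\quad(i\ne j,j+1).
\]
Finally, the four elements
\[
T_0,\qquad T_0^\vee=q^{-1}T_0^{-1}X_1,\qquad T_n^\vee=X_n^{-1}T_n^{-1},\qquad T_n
\]
are annihilated by $(z-k_i)(z-k_i^{-1})$ for $i=1,2,3,4$ respectively. This is the algebra of \cite{S}, with $T_0,T_n$ rescaled by opposite square roots of $-1$ to match the signs in \cite{H}. Put
\begin{equation}\label{e:Y}
Y_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}\qquad(1\le i\le n),
\end{equation}
and define $Y_i^\vee$ by the same formula with $T_0^\vee$ in place of $T_0$.

Let $\cX=R[X_1^{\pm1},\dots,X_n^{\pm1}]$ and $K=\Frac\cX$. Let $D=K[P_1^{\pm1},\dots,P_n^{\pm1}]$ be the algebra with commuting $P_i$ and $P_iX_j=q^{2\delta_{ij}}X_jP_i$. Write
\[
I=\{\pm1,\dots,\pm n\},\qquad X_{-i}=X_i^{-1},\qquad P_{-i}=P_i^{-1}.
\]
The group $W$ of signed permutations acts on $D$ through the subscripts. It is generated by the transpositions $s_j=(j,j+1)$ for $0<j<n$ and the sign change $s_n$ of the subscript $n$. Let $\sigma=s_1\cdots s_n\cdots s_1$ be the sign change of the subscript $1$, and put $s_0=P_1^{-1}\sigma$. Then
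\[
\tW=\{P^\lambda w:\lambda\in\Z^n,\ w\in W\}
\]
is a Coxeter group with generators $s_0,\dots,s_n$, and $D\rtimes W=\bigoplus_{w\in\tW}Kw$. For $w\in\tW$ define $T_w$ by a reduced expression. Set $\kappa_0=k_1$, $\kappa_n=k_4$, and $\kappa_j=t$ for $0<j<n$. Set
\begin{gather*}
c_0=-\frac{(1-qk_1k_2X_1^{-1})(1-qk_1k_2^{-1}X_1^{-1})}{k_1(1-q^2X_1^{-2})},\qquad
c_n=-\frac{(1-k_4k_3X_n)(1-k_4k_3^{-1}X_n)}{k_4(1-X_n^2)},\\
c_j=\frac{t^{-1}-tX_j/X_{j+1}}{1-X_j/X_{j+1}}\qquad(0<j<n).
\end{gather*}
The following facts are due to Bernstein, Lusztig, Noumi and Sahi. See \cite{L1}, \cite[Theorems 3.1, 3.2, 4.2]{S} and \cite[\S2]{CR}.

\begin{lem}\label{lem:daha}
\begin{enumerate}
\item The assignment $X_i\mapsto X_i$, $T_j\mapsto\kappa_j+c_j(s_j-1)$ embeds $\HH$ in $D\rtimes W$.
\item The $Y_i$ commute, and the $W$-invariant Laurent polynomials in them commute with every $T_j$. Each of the families $\{X^\lambda T_w\}_{\lambda\in\Z^n,\,w\in\tW}$ and $\{X^\lambda T_wY^\mu\}_{\lambda,\mu\in\Z^n,\,w\in W}$ is an $R$-basis of $\HH$.
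\item There is an isomorphism $\HH_R(q^{-1},t^{-1};k_3^{-1},k_2^{-1},k_1^{-1},k_4^{-1})\to\HH$, called duality, with $X_i\mapsto Y_i$, $Y_i\mapsto X_i$ and $T_i\mapsto T_i^{-1}$ for $1\le i\le n$.
\end{enumerate}
\end{lem}

These facts are often stated for generic parameters. All the formulas involved are defined over $\Z[q^{\pm1},t^{\pm1},k_i^{\pm1}]$, so they specialize to $R$. Injectivity survives specialization because
\begin{equation}\label{e:tri}
T_w\in c_ww+\sum_{w'<w}Kw'\qquad(w\in\tW),
\end{equation}
where $<$ is the Bruhat order and $c_w\neq0$ is a product of $\tW$-translates of the $c_j$. We regard $\HH$ as a subalgebra of $D\rtimes W$.

\subsection{Multiplicative preprojective algebras}\label{s:mpa}

Take a quiver, an algebraically closed field $\Bbbk$, and a scalar $\eta_v\in\Bbbk^\times$ for each vertex $v$. Adjoin a reverse arrow $b$ to each arrow $a$. A \emph{module} is a finite-dimensional representation of the doubled quiver in which every $1+ab$ is invertible and
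\[
\prod_{a\text{ ends at }v}(1+ab)\prod_{a\text{ starts at }v}(1+ba)^{-1}=\eta_v
\]
at each vertex, the factors being taken in a fixed order. Let $\Rep(\bd)$ be the scheme of modules of dimension vector $\bd$. It is acted on by $\GL(\bd)=\prod_v\GL_{d_v}$. Put
\[
Q(\bd)=\sum_vd_v^2-\sum_{a:v\to v'}d_vd_{v'},\qquad(\bd,\be)=Q(\bd+\be)-Q(\bd)-Q(\be).
\]
Crawley-Boevey and Shaw \cite[Theorem 1.6]{CS} proved that modules $M,N$ of dimension vectors $\bd,\be$ satisfy
\begin{equation}\label{e:ext}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\bd,\be).
\end{equation}
The next estimate is of the kind found in \cite[\S7]{CS}. We prove it in all characteristics by an induction that goes back to Lusztig \cite[\S12]{L2}.

\begin{lem}\label{lem:bound}
If $Q(\be)\ge1$ whenever $0\ne\be\le\bd$, then $\dim\Rep(\bd)-\dim\GL(\bd)\le-Q(\bd)$.
\end{lem}
\begin{proof}
The left side is the dimension of the stack of modules. We use induction on $\bd$, the case $\bd=0$ being trivial. Let $S$ be a simple module of dimension vector $\be\le\bd$. By \eqref{e:ext}, we have $Q(\be)=1$ and $\Ext^1(S,S)=0$, and $S$ is determined by $\be$. So there are finitely many such $S$.

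A nonzero module $M$ has a simple quotient $S$. With $m=\dim\Hom(M,S)$ there is an exact sequence
\[
0\to N\to M\to S^m\to0,
\]
and $\Hom(N,S)=0$ because $\Ext^1(S,S)=0$. Fix $S$ and $m$, and put $\bd'=\bd-m\be$. By \eqref{e:ext},
\[
\dim\Ext^1(S^m,N)-\dim\Hom(S^m,N)=-(m\be,\bd').
\]
Hence the stack of such sequences has dimension at most $-Q(\bd')-m^2-(m\be,\bd')=-Q(\bd)$. Passing from a sequence to its middle term is injective on automorphisms, so the same bound holds for the middle terms. Finitely many pairs $(S,m)$ cover all $M$.
\end{proof}

\section{Three families of central elements of $\HH$ at roots of unity}\label{s:central}

From here on, $q\in\F$ is the root of unity fixed in the Introduction, and $R$ is an integrally closed domain finitely generated over $\F$. A Laurent polynomial $f$ in $n$ variables over $R$ is called \emph{symmetric} if it is $W$-invariant. We abbreviate $f(X_1^\ell,\dots,X_n^\ell)$ to $f(X^\ell)$, and similarly for other families.

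\subsection{The elements $f(X^\ell)$ and $f(Y^\ell)$}

The kernel of the action of $\tW$ on $K$ is $\{P^{\ell\lambda}:\lambda\in\Z^n\}$. Let $\overline W$ be the quotient, a group of order $(2\ell)^nn!$. An element of $D\rtimes W$ commutes with $K$ exactly when it is supported on this kernel. Therefore
\begin{equation}\label{e:ZD}
Z(D\rtimes W)=\bigl(K_\ell[P_1^{\pm\ell},\dots,P_n^{\pm\ell}]\bigr)^W,\qquad K_\ell=\Frac R[X_1^\ell,\dots,X_n^\ell].
\end{equation}
Let $L_\ell=K_\ell(P_1^\ell,\dots,P_n^\ell)$.

Let $\delta$ be the product of all $\overline W$-translates of the numerators and denominators of $c_0,\dots,c_n$. It lies in $R[X^{\pm\ell}]^W$ and is nonzero modulo every prime of $R$. Put $\cB=\cX[\delta^{-1}]$. In $\cB$, every $c_w$ is a unit, and so is $q^{2m}X_i-X_j$ for all $m\in\Z$ and $i\ne j$ in $I$. Lemma~\ref{lem:daha}(i) gives
\begin{equation}\label{e:chart}
\HH[\delta^{-1}]=\bigoplus_{w\in\tW}\cB w,\qquad
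Z(\HH)[\delta^{-1}]=\bigl(R[X^{\pm\ell},P^{\pm\ell}][\delta^{-1}]\bigr)^W.
\end{equation}
The use of this localization together with its dual follows Oblomkov \cite{O2}.

\begin{thm}\label{thm:closure}
For symmetric $f$ the elements $f(X^\ell)$ and $f(Y^\ell)$ are central in $\HH$. They generate a polynomial ring $\cP$ in $2n$ variables over $R$, and $\HH$ is free of finite rank over $\cP$. The center $Z(\HH)$ is the integral closure of $\cP$ in the field $L_\ell^W$.
\end{thm}
\begin{proof}
The elements $f(X^\ell)$ are central by \eqref{e:ZD}, and the $f(Y^\ell)$ are central by duality. The ring $R[X^{\pm\ell}]^W$ is the polynomial ring on the elementary symmetric functions of the $X_i^\ell+X_i^{-\ell}$, and $\cX$ is free of finite rank over it. So the second assertion follows from Lemma~\ref{lem:daha}(ii). In particular $Z=Z(\HH)$ is finite over $\cP$.

By \eqref{e:chart}, $Z$ is a domain with fraction field $L_\ell^W$, and $Z[\delta^{-1}]$ is integrally closed. Duality gives an element $\delta'\in R[Y^{\pm\ell}]^W$ for which $Z[\delta'^{-1}]$ is integrally closed.

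No height one prime of $\cP$ contains both $\delta$ and $\delta'$. Indeed, a height one prime that meets $R\setminus\{0\}$ is extended from $R$, so it does not contain $\delta$. Over $\Frac R$ the elements $\delta,\delta'$ are coprime, since they involve disjoint sets of variables. Thus $\cP=\cP[\delta^{-1}]\cap\cP[\delta'^{-1}]$. The same equality holds for the free module $\HH$, and hence for $Z$. So $Z$ is integrally closed.
\end{proof}

\subsection{The images of $f(Y^\ell)$ and $f(Y^{\vee\ell})$ in $D$}

A hat marks the objects attached to
\[
\widehat\HH=\HH_R(q^\ell,t^\ell;k_1^\ell,k_2^\ell,k_3^\ell,k_4^\ell).
\]
Since $q^{2\ell}=1$, the algebra $\widehat D$ is commutative. Define an $R$-algebra isomorphism
\[
\Fr:\widehat D\to K_\ell[P^{\pm\ell}],\qquad X_i\mapsto X_i^\ell,\qquad P_i\mapsto P_i^\ell.
\]
For symmetric $f$, Theorem~\ref{thm:closure} and \eqref{e:chart} give $f(\widehat Y)\in\widehat D^W$ and $f(Y^\ell)\in\Fr(\widehat D^W)$.

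\begin{thm}\label{thm:frob}
The map $\Fr$ restricts to an isomorphism $Z(\widehat\HH)\to Z(\HH)$. For symmetric $f$ the element $f(Y^{\vee\ell})$ is also central, and
\[
\Fr f(X)=f(X^\ell),\qquad \Fr f(\widehat Y)=f(Y^\ell),\qquad \Fr f(\widehat Y^\vee)=f(Y^{\vee\ell}).
\]
\end{thm}

We prepare three lemmas. Put $\rho_i=k_1k_4t^{2(n-i)}$ and $p(z_1,\dots,z_n)=\sum_i(z_i+z_i^{-1})$.

\begin{lem}\label{lem:first}
$\Fr p(\widehat Y)=p(Y^\ell)$.
\end{lem}
\begin{proof}
The word \eqref{e:Y} contains $T_0$ once. So $Y_i^{\pm\ell}$ is supported on the elements $P^\lambda w$ with $\sum|\lambda_j|\le\ell$. Since $p(Y^\ell)$ is central, it is supported on $1$ and the $P_i^\ell$ for $i\in I$. The same is true of $\Fr p(\widehat Y)$.

Each $Y_i^{\pm\ell}$ is a product of $2n\ell$ factors, each lying in some $K+Ks_j$. The product of the corresponding reflections is $P_i^{\pm\ell}$. As $P_1^\ell$ has length $2n\ell$, it occurs only in $Y_1^\ell$. Its coefficient is $\prod_{m=0}^{\ell-1}\mathsf a(q^{2m}X_1,X_2,\dots,X_n)$, where $\mathsf a=c_{P_1}$ equals
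\[
\frac{(1-k_4k_3X_1)(1-k_4k_3^{-1}X_1)(1-qk_1k_2X_1)(1-qk_1k_2^{-1}X_1)}{k_1k_4(1-X_1^2)(1-q^2X_1^2)}
\prod_{j\in I\setminus\{\pm1\}}\frac{t^{-1}-tX_1X_j}{1-X_1X_j}.
\]
This coefficient equals $\Fr\widehat{\mathsf a}$, by the identity
\begin{equation}\label{e:norm}
\prod_{m=0}^{\ell-1}(x-q^{2m}y)=x^\ell-y^\ell.
\end{equation}
By $W$-invariance the coefficients of all the $P_i^\ell$ agree on the two sides.

Finally, let $D\rtimes W$ act on $K$. Then $T_j(1)=\kappa_j$, so $Y_i(1)=\rho_i$. Hence on both sides the sum of all coefficients is $p(\rho^\ell)$, and the coefficients of $1$ agree as well.
\end{proof}

Order the monomials $X^\mu$ lexicographically. The \emph{leading term} of a nonzero element of $K$ is the ratio of the highest terms of its numerator and denominator. It has the form $cX^\mu$ with $c\in\Frac R$. Call the element \emph{bounded} if $\mu\le0$ and \emph{small} if $\mu<0$. Zero counts as both.

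\begin{lem}\label{lem:asym}
For $\lambda\in\Z^n$, all coefficients of $Y^\lambda-\rho^\lambda P^\lambda$ are small.
\end{lem}
\begin{proof}
Let $K_0$ be the ring of those elements of $K$ all of whose $\tW$-translates are bounded. Then $K_0\rtimes\tW$ contains every $T_j^{\pm1}$. Its elements with small coefficients form a right ideal $J$, and $P^\lambda J=J$.

Each $c_j$ is a function of a single argument, namely $qX_1^{-1}$, $X_j/X_{j+1}$ or $X_n$. Its value at $\infty$ is $\kappa_j$. For $0<j<n$ its value at $0$ is $t^{-1}$, and $T_j^{-1}=t^{-1}+c_j(s_j-1)$.

Expand \eqref{e:Y} from the left. For a given factor, let $w$ be the product of the reflections belonging to the preceding factors. For a factor $T_j$, the argument of $w(c_j)$ is one of
\[
X_i/X_m\ \ (m>i),\qquad X_i,\qquad X_iX_m\ \ (m\ne i),\qquad qX_i,
\]
where $1\le m\le n$. Each of these has a small inverse, so $wT_j\equiv\kappa_jws_j\pmod J$. For a factor $T_j^{-1}$ the argument is $q^2X_i/X_j$ with $j<i$. This is small, so $wT_j^{-1}\equiv t^{-1}ws_j\pmod J$.

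It follows that $Y_i\equiv\rho_iP_i\pmod J$. The two properties of $J$ allow these congruences to be inverted and multiplied.
\end{proof}

Equip $\widehat D$ with the Poisson bracket
\[
\{aP^\lambda,bP^\mu\}=(a\,\partial_\lambda b-b\,\partial_\mu a)P^{\lambda+\mu},\qquad
\partial_\lambda=\sum_i\lambda_iX_i\frac{\partial}{\partial X_i}.
\]
The next argument is Hayashi's construction of a bracket on the center of a specialization \cite{Ha}.

\begin{lem}\label{lem:poisson}
Let $\F=\C$. For symmetric $f,g$ we have
\[
\{\Fr^{-1}f(Y^\ell),\Fr^{-1}g(Y^\ell)\}=0,\qquad\{f(\widehat Y),g(\widehat Y)\}=0.
\]
\end{lem}
\begin{proof}
Replace $q$ by $qe^{h/2}$ and work in $K[[h]]\rtimes\tW$. The elements $f(Y^\ell),g(Y^\ell)$ deform to commuting elements $f_0+hf_1+\cdots$ and $g_0+hg_1+\cdots$. Since $f_0,g_0$ are central at $h=0$, their commutator in the deformed algebra vanishes modulo $h^2$. In that algebra
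\[
P^{\ell\lambda}\Fr(b)\equiv\Fr(b+h\ell^2\partial_\lambda b)P^{\ell\lambda}\pmod{h^2}\qquad(b\in K).
\]
So the same commutator is $h\ell^2\Fr\{\Fr^{-1}f_0,\Fr^{-1}g_0\}$ modulo $h^2$. This proves the first equation. The second is the first applied to $\widehat\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
The first formula is clear. For the second we may assume that $f$ has integer coefficients. Let $\zeta\in\C$ be a root of unity of the same order as $q$. Both sides are then specializations of expressions with coefficients in $\Z[\zeta][t^{\pm1},k_i^{\pm1},X_i^{\pm1}][\delta^{-1}]$. So it suffices to treat $\F=\C$ and $R=\Lambda$.

Put $\Xi=\Fr^{-1}f(Y^\ell)-f(\widehat Y)$. Lemmas~\ref{lem:first} and~\ref{lem:poisson} give $\{p(\widehat Y),\Xi\}=0$. By Lemma~\ref{lem:asym} for $\HH$ and $\widehat\HH$, all coefficients of $\Xi$ are small. Suppose that $\Xi\ne0$. Collecting the highest leading terms, we get
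\[
\Xi=X^\mu g(P)+\text{lower terms},
\]
where $\mu\neq0$ and $g$ is a nonzero Laurent polynomial over $\Frac R$. The derivations $\partial_\lambda$ do not raise leading exponents. By Lemma~\ref{lem:asym}, the part of $\{p(\widehat Y),\Xi\}$ with exponent $\mu$ is therefore
\[
X^\mu g(P)\sum_{i=1}^n\mu_i(\rho_i^\ell P_i-\rho_i^{-\ell}P_i^{-1})\ne0.
\]
This contradiction proves the second formula.

Return to general $\F$ and $R$. The field isomorphism $(\Frac\widehat D)^W\to L_\ell^W$ induced by $\Fr$ maps $\widehat\cP$ onto $\cP$. By Theorem~\ref{thm:closure} it maps $Z(\widehat\HH)$ onto $Z(\HH)$.

For the third family put
\[
\chi(z)=-z\,\frac{k_2-k_1z}{k_1-k_2z}.
\]
Since $\chi(z)\chi(z^{-1})=1$, there is an automorphism $\theta$ of $D\rtimes W$ that fixes $K$ and $W$ and sends $P_i$ to $\chi(qX_i)P_i$. With $z=qX_1^{-1}$ we have $\theta(s_0)=\chi(z)s_0$ and
\[
T_0^\vee=\frac{(k_2+k_2^{-1})-(k_1+k_1^{-1})z}{1-z^2}-zc_0s_0.
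\]
Comparison with Lemma~\ref{lem:daha}(i) shows that $\theta$ sends the generator $T_0$ of $\HH_R(q,t;k_2,k_1,k_3,k_4)$ to $T_0^\vee$. So it maps that algebra onto $\HH$, and maps its elements $Y_i$ to the $Y_i^\vee$. By \eqref{e:norm} we have $\prod_{m=0}^{\ell-1}\chi(q^{2m}z)=\widehat\chi(z^\ell)$, that is, $\theta\Fr=\Fr\widehat\theta$. The assertions about $Y^\vee$ now follow from those about $Y$.
\end{proof}

\section{The center of $\HH$ at roots of unity}\label{s:center}

\subsection{A basis of $Z(\HH)$}

Let $D\rtimes W$ act on $D$ by $(dw)\circ d'=dwd'w^{-1}$ for $d,d'\in D$ and $w\in W$. For $1\le j\le n$, an element $d\in D$ is fixed by $s_j$ exactly when $T_j\circ d=\kappa_jd$. Define the \emph{spherical algebra}
\[
\Sph=(\HH\circ1)\cap D^W.
\]
If $d\in D^W$ then $h\circ d=(h\circ1)d$. So $\Sph$ is a subalgebra of $D$, and it contains $Z(\HH)$ and $\cX^W$. It is the usual algebra $e\HH e$ whenever the Hecke symmetrizer $e$ exists. Avoiding $e$ and filtering by double cosets, as we do next, are devices used in \cite{R}.

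\begin{prop}\label{prop:satake}
$Z(\Sph)=Z(\HH)$. In particular $\Sph=Z(\HH)$ if $q^2=1$.
\end{prop}
\begin{proof}
Let $d\in Z(\Sph)$. It commutes with $p(X)$, so it is supported on the $P^{\ell\lambda}$ and therefore commutes with $K$. By \eqref{e:chart}, any element of $D^W$ is carried into $\Sph$ by multiplication with a nonzero element of $\cX^W$. By Galois descent, $D=K\cdot D^W=K\cdot\Sph$. Thus $d$ lies in the ring \eqref{e:ZD}.

The $\cP$-module $\HH\circ1$ is finitely generated, and hence so is $\Sph$. So $d$ is integral over $\cP$, and $d\in Z(\HH)$ by Theorem~\ref{thm:closure}.
\end{proof}

We use some standard facts on Coxeter groups. Let $u\in\tW$ be the shortest element of its double coset $WuW$. Then $W_u=W\cap uWu^{-1}$ is generated by those $s_j\in W$ for which $u^{-1}s_ju\in\{s_1,\dots,s_n\}$. Let $W^u$ be the set of shortest representatives of $W/W_u$, and let $v_u$ be its unique longest element. The shortest elements of the cosets $wW\subseteq WuW$ are the products $vu$ with $v\in W^u$, and lengths add in these products.

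Define $\omega(v)$ multiplicatively along reduced words, with $\omega(s_j)=t$ for $0<j<n$ and $\omega(s_n)=-k_4$. For $f\in\cX^{W_u}$ put
\[
m_u(f)=\sum_{v\in W^u}\omega(v)\,T_vfT_u\circ1.
\]

\begin{thm}\label{thm:basis}
Let $u$ run through the shortest double coset representatives, and let $f$ run through the $W_u$-orbit sums of monomials.
\begin{enumerate}
\item The elements $m_u(f)$ form an $R$-basis of $\Sph$.
\item The elements $\Fr\widehat m_u(f)$ form an $R$-basis of $Z(\HH)$.
\item The formation of $\Sph$ and of $Z(\HH)$ commutes with any change of scalars $R\to R'$ between $\F$-algebras of the kind considered.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Conjugate simple reflections have the same parameter $\kappa$. If $s_j\in W_u$ then $T_jT_u=T_uT_{j'}$ for some $j'\ge1$. So $T_u\circ1$ is $W_u$-invariant, and hence so is $fT_u\circ1$.

Fix $1\le j\le n$. For $v\in W^u$, either $s_jv\in W^u$, or $s_jv=vs_i$ with $s_i\in W_u$. In the second case $T_j$ multiplies the summand indexed by $v$ by $\kappa_j$. In the first case the summands indexed by $v$ and $s_jv$ add up to an element of the image of $1+\omega(s_j)T_j$, on which $T_j$ acts as $\kappa_j$. Thus $m_u(f)\in\Sph$.

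Let $w_\lambda$ be the shortest element of $P^\lambda W$. By \eqref{e:tri}, the element $T_{w_\lambda}\circ1$ equals $c_{w_\lambda}P^\lambda$ plus terms $P^\nu$ with $w_\nu$ shorter than $w_\lambda$. These elements therefore form an $\cX$-basis of $\HH\circ1$. In this basis
\begin{equation}\label{e:top}
m_u(f)=\omega(v_u)\,v_u(f)\,T_{v_uu}\circ1+\text{shorter terms}.
\end{equation}
This proves linear independence.

Let $0\ne d=\sum g_\nu T_{w_\nu}\circ1\in\Sph$. Choose $\lambda$ with $g_\lambda\ne0$ and $w_\lambda$ as long as possible. The coefficient of $P^\lambda$ in $d$ is $g_\lambda c_{w_\lambda}$. By invariance the whole orbit $W\lambda$ occurs in the support of $d$, so $w_\lambda=v_uu$ for some $u$. The stabilizer $v_uW_uv_u^{-1}$ of $\lambda$ fixes $g_\lambda c_{w_\lambda}$. The same remark applied to $m_u(1)$ shows that it fixes $c_{w_\lambda}$. Hence $g_\lambda\in v_u(\cX^{W_u})$. By \eqref{e:top} we can remove this term of $d$ while changing only shorter terms. Induction completes the proof of (i).

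(ii) Apply (i) and Proposition~\ref{prop:satake} to $\widehat\HH$, and use Theorem~\ref{thm:frob}.

(iii) The specialization maps send these bases to the corresponding bases.
\end{proof}

\subsection{Matrix relations in $Z(\HH)$}\label{s:matrices}

From here until the proof of Theorem~\ref{thm:main} we assume that $q^2=1$ and $R=\Lambda$. Write $Z=Z(\HH)$, $L=\Frac D$ and $\cN=\cX^W$.

Taking determinants in \eqref{e:rel} gives $1+b_5a_5=t^{2n}$ in $\cA$. So the solutions of \eqref{e:rel} are the modules of \S\ref{s:mpa} for the quiver with arrows $a_i:i\to0$ $(1\le i\le4)$ and $a_5:5\to4$, of dimension vector
\[
\bd=(2n,n,n,n,n,1),\qquad Q(\bd)=1-n.
\]
Scalars act trivially, so $G$ and $\GL(\bd)$ have the same orbits and invariants. Put
\[
U_i=k_i^{-1}(1+a_ib_i)\quad(1\le i\le4),\qquad\mathbf X=qU_1U_2.
\]
Then $\mathbf XU_3U_4=1$. For $i\le3$ we have $\det U_i=1$ and $U_i^{-1}=k_i-k_i^{-1}a_ib_i$. Consequently
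\begin{align*}
\det(z-U_1U_2)&=\det\bigl(zk_1-k_2^{-1}-zk_1^{-1}a_1b_1-k_2^{-1}a_2b_2\bigr)\\
&=\det\begin{pmatrix}zk_1^{-1}-k_2^{-1}&-zk_1^{-1}b_1a_2\\-k_2^{-1}b_2a_1&zk_1-k_2\end{pmatrix}
=\det(z^2-z\Theta+1),
\end{align*}
where $\Theta=k_1/k_2+k_2/k_1+(k_1k_2)^{-1}b_1a_2b_2a_1$ has size $n\times n$. The second equality is $\det(s-xy)=\det(s-yx)$ for the square matrix $x=(a_1\ a_2)$.

We make $\cA^G$ an $\cN$-algebra by sending the coefficients of $\prod_{i=1}^n(z-X_i-X_i^{-1})$ to those of $\det(z-q\Theta)$. Equivalently,
\begin{equation}\label{e:N}
\prod_{i\in I}(z-X_i)\longmapsto\det(z-\mathbf X).
\end{equation}

We now construct a solution of \eqref{e:rel} over $L$, following \cite{EGO} and \cite[\S4]{CR}. Regard $M=L\rtimes W$ as a left $\HH$-module and a right $L$-vector space. Let $W'=\langle s_2,\dots,s_n\rangle$ and
\[
V=M^{W'}=\{m\in M:T_jm=\kappa_jm\text{ for }2\le j\le n\}.
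\]
For $i\in I$ let $v_i$ be the sum of all $w\in W$ with $w^{-1}(X_1)=X_i$. These vectors form a basis of $V$, and
\begin{equation}\label{e:vi}
X_1v_i=v_iX_i,\qquad P_1v_i=v_iP_i,\qquad\sigma v_i=v_{-i}.
\end{equation}
Consider the elements
\[
u_1=T_0,\qquad u_2=T_0^\vee,\qquad u_3=(T_1\cdots T_{n-1})T_n^\vee(T_1\cdots T_{n-1})^{-1},\qquad u_4=T_\sigma.
\]
The defining relations give $qu_1u_2=X_1$, $u_3u_4=X_1^{-1}$ and $u_4u_1=Y_1$. The elements $u_1,u_2$ commute with $T_2,\dots,T_n$. So does $u_4$, because $\sigma$ centralizes $W'$ and is the shortest element of $\sigma W'$. Hence all four elements act on $V$.

\begin{lem}\label{lem:point}
There is a solution of \eqref{e:rel} over $L$ in which $U_i$ is the matrix of $u_i$ on $V$ for $1\le i\le4$.
\end{lem}
\begin{proof}
By \eqref{e:tri}, $M$ is the regular module of the finite Hecke algebra generated over $L$ by $T_1,\dots,T_n$. Since $t$ and $k_4$ are indeterminates, this algebra is split semisimple in any characteristic, and its simple modules have the seminormal form of \cite{AK}. The element $u_4$ is the last Jucys--Murphy element.

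The simple modules that contribute to $V$ are labelled by the bipartitions
\[
((n),\emptyset),\qquad((n-1,1),\emptyset),\qquad((n-1),(1)),
\]
the second being absent if $n=1$. They occur in $M$ with multiplicities $1$, $n-1$, $n$, and each copy contributes one line to $V$. On these lines $u_4$ acts as $k_4t^{2n-2}$, $k_4t^{-2}$, $k_4^{-1}$ respectively. In particular $\det u_4=1$ on $V$.

For $i\le3$ the operator $u_i$ is diagonalizable with eigenvalues $k_i^{\pm1}$. Since $\det(u_1u_2u_3)=1$ and the $k_i$ are indeterminates, each eigenvalue has multiplicity $n$.

For $i\le4$ let $V_i=(k_iu_i-1)V$, a space of dimension $n$. Let $a_i:V_i\to V$ be the inclusion and let $b_i=k_iu_i-1:V\to V_i$. The operator $t^2k_4^{-1}u_4-1$ on $V_4$ has rank one. Factor it in the same way as $a_5b_5$ through its image $V_5$. These maps satisfy \eqref{e:rel}.
\end{proof}

Let $\varphi:\cA^G\to L$ be evaluation at this solution. By \eqref{e:N} and \eqref{e:vi}, it is a homomorphism of $\cN$-algebras.

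\begin{prop}\label{prop:phi}
We have $\cP\subseteq\varphi(\cA^G)\subseteq Z$ and $\varphi(\cA^G)[\delta^{-1}]=Z[\delta^{-1}]$.
\end{prop}
\begin{proof}
Right multiplication by $w\in W$ is a semilinear automorphism of $V$ that commutes with the $u_i$. So our solution is isomorphic to each of its $W$-conjugates, and $\varphi(\cA^G)\subseteq L^W$.

Let $\mathfrak o$ be a valuation ring of $L$ containing $\cP$. By Theorem~\ref{thm:closure}, $\HH\mathfrak o$ is a finitely generated $\HH$-stable $\mathfrak o$-lattice in $M$. Its intersections with $V$ and the $V_i$ are saturated, hence free direct summands. They are preserved by the maps $a_i,b_i$. In suitable bases the solution therefore has entries in $\mathfrak o$, so $\varphi(\cA^G)\subseteq\mathfrak o$. As $\mathfrak o$ was arbitrary, $\varphi(\cA^G)$ is integral over $\cP$. By Theorem~\ref{thm:closure} it lies in $Z$.

By \eqref{e:chart}, the algebra $\HH\otimes_ZL^W=L\rtimes W$ is central simple over $L^W$, and $M$ is its simple module over the splitting field $L$. The characteristic polynomial of $X_1$ or $Y_1$ on the joint eigenspace $V$ does not depend on the choice of splitting field. Duality respects this eigenspace. So \eqref{e:vi} for the dual algebra gives
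\begin{equation}\label{e:charY}
\varphi\det(z-U_4U_1)=\prod_{i=1}^n(z-Y_i)(z-Y_i^{-1}).
\end{equation}
Together with \eqref{e:N}, this shows that $\cP\subseteq\varphi(\cA^G)$.

By \eqref{e:vi}, the coefficient of $v_i$ in $u_1v_{-i}$ is
\begin{equation}\label{e:entry}
(u_1)_{i,-i}=c_0(X_i)P_i^{-1},
\end{equation}
where $c_0(X_i)$ means $c_0$ with $X_i$ substituted for $X_1$. Since $\sigma$ is shortest in $\sigma W'$, \eqref{e:tri} gives $(u_4)_{-1,1}=\sigma(c_\sigma)$.

The projection $\pi_i$ of $V$ onto $v_iL$ is a polynomial in the operator $qu_1u_2$ with coefficients in $\cB$. Hence the subring $\cB\cdot\varphi(\cA^G)$ of $L$ contains
\[
\tr(\pi_1u_1\pi_{-1}u_4)=c_0\,\sigma(c_\sigma)P_1^{-1},
\]
and so it contains $P_1^{-1}$. This subring is $W$-stable. It therefore contains $\cB[P^{\pm1}]$, and in particular $Z$.

Choose a basis of $\cB$ over $\cB^W=\cN[\delta^{-1}]$ that contains $1$. Since $W$ acts faithfully on $K$, it is also a basis of $L$ over $L^W$. An element of $Z$ is a combination of this basis with coefficients in $\varphi(\cA^G)[\delta^{-1}]$. As it lies in $L^W$, it equals the coefficient of $1$. This proves the last assertion.
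\end{proof}

\subsection{A presentation for $Z(\HH)$}

The assumptions of \S\ref{s:matrices} remain in force for the next two propositions.

\begin{prop}\label{prop:flat}
The algebra $\cA$ is a complete intersection and is flat over $\cN$.
\end{prop}
\begin{proof}
The algebra $\cA$ is defined over $\Lambda$ by $8n^2$ equations in $16n^2+2n$ variables. So every component of $\Spec\cA$ has dimension at least $8n^2+2n+5$. The ring $\cN$ is regular of dimension $n+5$. It suffices to show that every geometric fiber of $\Spec\cA\to\Spec\cN$ has dimension at most $8n^2+n$. Indeed, $\cA$ is then a complete intersection, hence Cohen--Macaulay, and flatness follows from the dimension criterion.

Fix a fiber over an algebraically closed field $\Bbbk$. On it, $\mathbf X$ lies in one of finitely many conjugacy classes. Let $x$ represent one of them, and let $r$ be the dimension of its centralizer $G_x\subseteq\GL_{2n}$. The locus $\mathbf X=x$ is a product $\mathcal L_x\times\mathcal R_x$, where
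\begin{itemize}
\item $\mathcal L_x$ consists of the $(a_1,b_1,a_2,b_2)$ satisfying $qU_1U_2x^{-1}=1$ and the relations at the vertices $1,2$;
\item $\mathcal R_x$ consists of the $(a_3,b_3,a_4,b_4,a_5,b_5)$ satisfying $xU_3U_4=1$ and the relations at the vertices $3,4,5$.
\end{itemize}
We claim that
\begin{equation}\label{e:halves}
\dim\mathcal L_x\le2n^2+r/2,\qquad\dim\mathcal R_x\le2n^2+n+r/2.
\end{equation}
Adding the dimension $4n^2-r$ of the conjugacy class then gives the required bound.

As in \cite{CS}, we encode $x$ by a new leg of the quiver. Let $y=x^{-1}$ for $\mathcal L_x$ and $y=x$ for $\mathcal R_x$. Let $\xi_1,\xi_2,\dots$ be the roots of the minimal polynomial of $y$, with multiplicity, and put
\[
V^{(j)}=(y-\xi_1)\cdots(y-\xi_j)\Bbbk^{2n}.
\]
Join $V^{(j)}$ to $V^{(j-1)}$ by the inclusion, with reverse map $\xi_j^{-1}y-1$. Each point of $\mathcal L_x$ or $\mathcal R_x$ thereby becomes a module for a star-shaped quiver with three legs. Call its dimension vector $\bd'$. The isomorphisms between these modules are given exactly by the group $G_x\times\GL_n^2$ for $\mathcal L_x$, and by $G_x\times\GL_n^2\times\GL_1$ for $\mathcal R_x$.

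Let $\be$ be a dimension vector of this star, with value $m$ at the center. Along each leg take the successive differences of the entries, starting from $m$ and ending with an appended $0$. On each leg they add up to $m$, and
\[
2Q(\be)=(\text{sum of the squares of all the differences})-m^2.
\]
Suppose that $0\ne\be\le\bd'$. The new leg contributes at least $m$ to the sum of squares.

If the vertex $5$ is absent or $e_5=0$, each of the other two legs contributes at least $m^2/2$. So $2Q(\be)\ge m$. If moreover $m=0$, then $2Q(\be)$ is a nonzero sum of squares.

If $e_5=1$, the other two legs contribute at least $m^2/2$ and $(m-1)^2/2+1$. So $2Q(\be)\ge3/2$.

In all cases the integer $Q(\be)$ is positive, so Lemma~\ref{lem:bound} applies. For $\bd'$ itself, the differences along the new leg are the parts of the conjugates of the Jordan types of $y$. Their squares add up to $r$. Thus $2Q(\bd')=r$ for $\mathcal L_x$, and $2Q(\bd')=r-2n+2$ for $\mathcal R_x$. The lemma gives
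\[
\dim\mathcal L_x-(r+2n^2)\le-r/2,\qquad\dim\mathcal R_x-(r+2n^2+1)\le n-1-r/2,
\]
which is \eqref{e:halves}.
\end{proof}

Let $E=\Frac\Lambda$. A subscript $E$ denotes the localization $\otimes_\Lambda E$.

\begin{prop}\label{prop:generic}
The algebra $\cA$ is a domain. The ring $\cA^G_E$ is integrally closed and has transcendence degree at most $2n$ over $E$.
\end{prop}
\begin{proof}
Consider a solution of \eqref{e:rel} over an algebraically closed extension of $E$, and a submodule of dimension vector $\be$. Taking determinants gives
\begin{equation}\label{e:det}
q^{e_0}\,t^{2(e_4-ne_5)}\prod_{i=1}^4k_i^{e_0-2e_i}=1.
\end{equation}
As the parameters are indeterminates, $\be$ is $0$ or $\bd$. So every such solution is a simple module $S$.

The tangent space to the scheme $\Rep(\bd)$ at $S$ has dimension
\[
\dim\Ext^1(S,S)+\dim\GL(\bd)-\dim\End(S)=8n^2+2n
\]
by \eqref{e:ext}. Counting equations shows that the local dimension is at least $8n^2+2n$. Hence $\cA_E$ is smooth of that dimension over $E$, and all geometric orbits have dimension $8n^2$.

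Next we show that the geometric generic fiber over $\cN$ is irreducible. Work over an algebraic closure of $L$. There is a single conjugacy class, that of $x=\operatorname{diag}(X_i)_{i\in I}$. By Lemma~\ref{lem:point}, both $\mathcal L_x$ and $\mathcal R_x$ are nonempty. It suffices to show that each is one orbit of a connected group.

On $\mathcal L_x$ the matrix $b_ia_i=k_i^2-1$ is invertible, so $U_i$ determines $(a_i,b_i)$ up to $\GL_n$. Substitute $U_2=qU_1^{-1}x$ in the equations $U_i+U_i^{-1}=k_i+k_i^{-1}$. This yields
\[
(X_i^{-1}-X_j)(U_1)_{ij}=\delta_{ij}\bigl(q(k_2+k_2^{-1})-(k_1+k_1^{-1})X_i\bigr)\qquad(i,j\in I).
\]
So all entries of $U_1$ with $j\ne-i$ are determined, and those with $j\neq\pm i$ vanish. The quadratic equation for $U_1$ then determines the products $(U_1)_{i,-i}(U_1)_{-i,i}$. These products are nonzero by \eqref{e:entry}. Thus $U_1$ is unique up to conjugation by the torus $G_x$.

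For a point of $\mathcal R_x$, take the three-legged module of the preceding proof and a submodule of dimension vector $\be$. The determinant of $xU_3U_4=1$ on this submodule gives
\[
X^\mu\,k_3^{2e_3-e_0}\,k_4^{2e_4-e_0}\,t^{2(ne_5-e_4)}=1
\]
for some $\mu\in\Z^n$. Hence $e_0=2e_3=2e_4=2ne_5$. On the new leg the inward maps are injective and the outward maps are surjective. So the submodule is zero or everything, and the module is simple. Here $r=2n$, so $Q(\bd')=1$. By \eqref{e:ext}, any two simple modules of dimension vector $\bd'$ are isomorphic. Thus $\mathcal R_x$ is one orbit.

By Proposition~\ref{prop:flat}, $\cA$ embeds in $\cA\otimes_\cN\Frac\cN$. This ring has irreducible spectrum, and it is reduced because it is a localization of $\cA_E$. So $\cA$ is a domain. The smooth domain $\cA_E$ is integrally closed, and hence so is its ring of invariants. Invariants are constant on orbits, so their transcendence degree is at most $(8n^2+2n)-8n^2=2n$.
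\end{proof}

We now return to arbitrary $q$ and $R$, and put $U_i=k_i^{-\ell}(1+a_ib_i)$ for $1\le i\le4$.

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $q$ be any root of unity in any field $\F$.
\begin{enumerate}
\item Suppose that $R=\Lambda$, or that $\F$ has characteristic zero. Then
\[
\cA^G\cong Z(\HH)=Z(\Sph)
\]
as $R$-algebras. The isomorphism sends $\det(z-q^\ell U_1U_2)$ and $\det(z-U_4U_1)$ to
\[
\prod_{i=1}^n(z-X_i^\ell)(z-X_i^{-\ell})\qquad\text{and}\qquad\prod_{i=1}^n(z-Y_i^\ell)(z-Y_i^{-\ell}).
\]
\item In any characteristic and for any parameters, $Z(\HH)=Z(\Sph)\cong(\cA_\Lambda)^G\otimes_\Lambda R$, where $\cA_\Lambda$ is the algebra $\cA$ formed over $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The equality $Z(\HH)=Z(\Sph)$ is Proposition~\ref{prop:satake}.

First let $q^2=1$ and $R=\Lambda$. The image of the domain $\cA^G_E$ under $\varphi$ contains $\cP_E$, which has transcendence degree $2n$ over $E$. By Proposition~\ref{prop:generic}, $\varphi$ is therefore injective. Identify $\cA^G$ with its image in $Z$.

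By Proposition~\ref{prop:phi}, the rings $\cA^G$ and $Z$ have the same fraction field, and $Z$ is integral over $\cA^G$. Since $\cA^G_E$ is integrally closed, we obtain
\[
Z\subseteq\cA^G[\delta^{-1}]\cap\cA^G_E.
\]
The ring $\cN$ is factorial and $\delta$ has no prime factor in $\Lambda$. So the sequence
\[
0\to\cN\to\cN[\delta^{-1}]\oplus\cN_E\to\Frac\cN
\]
is exact, the last map being the difference. By Proposition~\ref{prop:flat} it remains exact after tensoring with $\cA$. Thus $\cA[\delta^{-1}]\cap\cA_E=\cA$. It follows that $Z=\cA^G$.

For general $q$ and $R$, apply this case with $q^\ell$ in place of $q$. Change scalars along the map $\Lambda\to R$ given by $t\mapsto t^\ell$ and $k_i\mapsto k_i^\ell$. The matrix equations become \eqref{e:rel}. By Theorem~\ref{thm:basis}(iii) the center becomes $Z(\widehat\HH)$, which is isomorphic to $Z(\HH)$ by Theorem~\ref{thm:frob}.

Taking invariants commutes with this change of scalars in both cases of (i). If $R=\Lambda$, the map is flat. In characteristic zero, $G$ is linearly reductive. This proves the isomorphism in (i). The two formulas follow from \eqref{e:N}, \eqref{e:charY} and Theorem~\ref{thm:frob}. Part (ii) follows from (i) and Theorem~\ref{thm:basis}(iii).
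\end{proof}

In characteristic zero the theorem can be restated in terms of traces. Let $\mathcal T$ be the ring of $G$-invariant polynomials over $R$ in the entries of unconstrained matrices $a_i,b_i$. By the theorem of Le Bruyn and Procesi \cite{LP}, it is generated by the traces of closed paths in the doubled quiver.

\begin{thm}
Let $\F$ have characteristic zero. Then $Z(\HH)$ is the quotient of $\mathcal T$ by the relations $\tr(\mathsf r\mathsf w)=0$. Here $\mathsf r$ is the difference of the two sides of one of the five equations \eqref{e:rel}, and $\mathsf w$ is a closed path, possibly empty, at the corresponding vertex. The traces of words in $U_1,\dots,U_4$ generate $Z(\HH)$.
\end{thm}
\begin{proof}
By linear reductivity, $\mathcal T\to\cA^G$ is onto, and its kernel is spanned by the elements $\tr(\mathsf r\mathsf m)$ with $\mathsf m$ an equivariant matrix-valued polynomial. Apply \cite{LP} to the quiver with one extra loop and take the part linear in that loop. This shows that $\mathsf m$ is a $\mathcal T$-combination of closed paths. For the last assertion, eliminate $a_5b_5$ from each closed path by means of \eqref{e:rel}.
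\end{proof}

\section{The case $n=1$ and the irreducible $\HH$-modules}\label{s:app}

\subsection{The center of the universal Askey--Wilson algebra}

Let $n=1$, and drop the subscripts from $X_1,Y_1,Y_1^\vee,P_1$. We explain how the presentations of \cite{H} are contained in the results above.

We use two facts due to Terwilliger and Koornwinder, in the form given in \cite[\S2.1, \S5.2]{H}. First, $\triangle$ is free over the polynomial ring $\mathcal C=\F[\alpha,\beta,\gamma,\Omega]$, with basis the monomials $A^iB^jC^h$ for which $ijh=0$. Second, there is a homomorphism $\triangle\to\HH$ whose image commutes with $T_1$, given by
\begin{gather*}
A\mapsto Y+Y^{-1},\qquad B\mapsto X+X^{-1},\qquad C\mapsto Y^\vee+(Y^\vee)^{-1},\\
\alpha\mapsto x_1x_4+x_2x_3,\qquad\beta\mapsto x_3x_4+x_1x_2,\qquad\gamma\mapsto x_2x_4+x_1x_3,\\
\Omega\mapsto x_1^2+x_2^2+x_3^2+x_4^2+x_1x_2x_3x_4-2.
\end{gather*}
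Here $x_i=k_i+k_i^{-1}$ for $i\le3$, and $x_4=q^{-1}T_1+qT_1^{-1}$. Applying these elements to $1\in D$ replaces $T_1$ by $k_4$. This makes $R$ a $\mathcal C$-algebra and gives a homomorphism $\triangle\otimes_{\mathcal C}R\to\Sph$. The next lemma is a form of Koornwinder's description of the spherical subalgebra \cite{K}.

\begin{lem}\label{lem:aw}
The homomorphism $\triangle\otimes_{\mathcal C}R\to\Sph$ is an isomorphism.
\end{lem}
\begin{proof}
Filter $\Sph$ by the largest power $P^m$ that occurs. The piece $m=0$ is $\cX^W$, with basis the powers of $B$. For $m\ge1$, by \eqref{e:top}, taking the coefficient of $P^m$ and dividing by $c_{P^m}$ identifies the graded piece with $\cX$.

The coefficients of $P$ in the images of $A$ and $C$ are $\mathsf a$ and $-qX\mathsf a$. Up to units, the basis monomials with $i+h=m$ therefore give
\[
X^h\quad(0\le h\le m),\qquad(q^{2m}X+q^{-2m}X^{-1})^j,\quad X^m(X+X^{-1})^j\quad(j\ge1).
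\]
These form an $R$-basis of $\cX$, by induction on the range $[-j,m+j]$ of exponents.
\end{proof}

When $q^2=1$, the algebra $\triangle$ is the polynomial ring on $A,B,C,\alpha,\beta,\gamma$, and
\[
\Omega=2-qABC-A^2-B^2-C^2+q(\alpha A+\beta B+\gamma C).
\]
For arbitrary $q$, apply this and Lemma~\ref{lem:aw} to $\widehat\HH$, and then apply Proposition~\ref{prop:satake} and Theorem~\ref{thm:frob}. We find that
\[
Z(\HH)\cong Z(\triangle\otimes_{\mathcal C}R)
\]
is generated over $R$ by $y_0,y_1,y_2$ with the single relation \eqref{e:cubic}. The coefficients $\Phi_0,\Phi_1,\Phi_2,\Psi$ are the above expressions for $\alpha,\beta,\gamma,\Omega$, with each $x_i$ replaced by $\Ch_\ell(x_i)$. For $R=\F$ this is the presentation in \cite[\S5.3]{H}.

Now take $R=\F[k_1^{\pm1},\dots,k_4^{\pm1}]$. The Weyl group of type $D_4$ acts on the monomials of even degree in $k_1,k_2,k_3,k_4/q$, and the images of $\alpha,\beta,\gamma,\Omega-6$ are its four fundamental orbit sums. So $R$ is finite over $\mathcal C$. Since both rings are regular, it is faithfully flat.

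Hence $Z(\triangle)\otimes_{\mathcal C}R=Z(\triangle\otimes_{\mathcal C}R)$, and the monomials $y_0^iy_1^jy_2^h$ with $ijh=0$ form a $\mathcal C$-basis of $Z(\triangle)$. Expanding $y_0y_1y_2$ in this basis shows that $\Phi_0,\Phi_1,\Phi_2,\Psi$ lie in $\mathcal C$. So \eqref{e:cubic} presents $Z(\triangle)$ over $\mathcal C$, which is the main theorem of \cite{H}.

\subsection{Irreducible $\HH$-modules}

Let $n$ be arbitrary again.

\begin{thm}
Let $R=\F$ be algebraically closed.
\begin{enumerate}
\item The algebra $\HH$ is Azumaya over the smooth locus of $\Spec Z(\HH)$. Each smooth closed point is the central character of exactly one irreducible $\HH$-module, and this module has dimension $(2\ell)^nn!$.
\item Suppose that $\F$ has characteristic zero, and that the $\ell$th power of the left side of \eqref{e:det} differs from $1$ for every dimension vector $\be\le\bd$ other than $0$ and $\bd$. Then $\Spec Z(\HH)$ is smooth. The irreducible $\HH$-modules are in bijection with the $G$-orbits of solutions of \eqref{e:rel}.
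\end{enumerate}
\end{thm}
\begin{proof}
(i) By \eqref{e:chart}, $\HH[\delta^{-1}]$ is a crossed product of the commutative ring $\cB[P^{\pm\ell}]$ with $\overline W$. The group acts freely on the spectrum of this ring, because the differences $X_i^\ell-X_j^\ell$ for $i\ne j$ in $I$ are units. So $\HH[\delta^{-1}]$ is Azumaya of degree $|\overline W|$. By duality the same holds for $\HH[\delta'^{-1}]$. Thus $\HH$ is Azumaya outside a closed set of codimension at least two.

Write $Z=Z(\HH)$. Since $\HH$ is free over $\cP$, it is a maximal Cohen--Macaulay $Z$-module, and so it is locally free on the smooth locus. There the map $\HH\otimes_Z\HH^{\mathrm{op}}\to\End_Z\HH$ is a map between vector bundles of equal rank. Its determinant has no zero in codimension one, so it is an isomorphism.

(ii) The hypothesis makes every solution of \eqref{e:rel} simple. The tangent space computation in Proposition~\ref{prop:generic} shows that $\Spec\cA$ is smooth. The group $G$ acts freely, so all orbits are closed, and the quotient is smooth by Luna's slice theorem. Now apply (i) and Theorem~\ref{thm:main}.
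\end{proof}

\end{document}
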